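# Spaces of nilpotent orbits for algebraic groups, via integral Hodge classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kato, Nakayama and Usui proved that the toroidal partial compactifications $\Gamma\backslash D_\Sigma$ of the period domains of $G$-mixed Hodge structures are Hausdorff, and are log manifolds for neat $\Gamma$. We give a direct proof, which uses neither Borel–Serre spaces nor spaces of SL(2)-orbits.

## Contents

§0. Introduction

§1. The spaces of nilpotent orbits

§2. Degenerating sequences

§3. Properties of the spaces of nilpotent orbits

§4. Moduli of $G$-log mixed Hodge structures

References

## 0. Introduction

In this paper, we reprove the main theorem of [KNU5] on spaces of nilpotent orbits (Theorem 4.6.1 there, Theorem 1.3.1 here). We prove all five assertions, for arbitrary linear algebraic groups, weak fans and semi-arithmetic groups.

The proof in [KNU5], like its predecessors [KU] and [KNU3], starts from the proper action on a Borel–Serre space. It carries this property through valuative spaces and spaces of SL(2)-orbits to the nilpotent orbits. The last passage is the continuity of the CKS map, which rests on the several-variable SL(2)-orbit theorems of [CKS] and [KNU]. Kerr and Pearlstein [KP] treat pure Mumford–Tate domains by reduction to [KU].

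We replace this route by two observations.

* An equation $\gamma x=x'$ in $D$ says that $\gamma$ is an integral Hodge class in $\operatorname{Hom}(V_x,V_{x'})$. So properness and separation follow from a finiteness theorem for Hodge classes. That theorem needs only a rough rescaling by arbitrary rational gradings.
* Each nilpotent orbit has a transverse slice on which Griffiths transversality is a linear condition. These slices are charts, so no torsor theorem is needed.

Section 1 recalls the definitions. Section 2 proves the finiteness theorem, and Section 3 deduces the main theorem. From degeneration theory we quote only the two classical facts in 2.1.1, which [KNU5] also uses. Section 4, which is not needed for the main theorem, derives the moduli interpretation. We do not reprove the results of [KNU5] on the auxiliary spaces $D_{\mathrm{BS}}$ and $D_{\mathrm{SL}(2)}$.

Several ideas come from earlier work. Theorem 2.3.1 is a mixed variant of the finiteness theorem of Cattani, Deligne and Kaplan ([CDK] Theorem 2.5; see also [BPS]). From them we take the inequality on leading weights, the idea of lowering the largest variables, and the coordinates $\exp(X)F$. Their proof uses the several-variable SL(2)-orbit theorem. Schnell [Sn] used their method to prove that Néron models are Hausdorff. The induction in 2.2 is modelled on [KNU5] Section 4.5; compare [SS] in one variable. Deng [Dg] uses Schubert slices for fans of rays in the pure case, with the theorem of [KU] as an input.

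## 1. The spaces of nilpotent orbits

The definitions in this section are those of [KNU5].

### 1.1. The period domain $D$

**1.1.1.** Let $G$ be a linear algebraic group over $\mathbf Q$, with unipotent radical $G_u$ and commutator subgroup $G'$. Their Lie algebras are $\mathfrak g,\mathfrak g_u,\mathfrak g'$.

Fix $h_0:S_{\mathbf C/\mathbf R}\to (G/G_u)_{\mathbf R}$ whose weight cocharacter is rational and central and gives $\mathfrak g_u$ negative weights. Let $Y^W\in\mathfrak g$ be the derivative of a rational lift of this cocharacter. It grades a $G$-stable filtration $W$ on each $V\in\operatorname{Rep}(G)$. We have $\mathfrak g=W_0\mathfrak g$ and $\mathfrak g_u=W_{-1}\mathfrak g$.

The period domain $D$ is the $G(\mathbf R)G_u(\mathbf C)$-orbit, determined by $h_0$, of exact $\otimes$-filtrations $F$ such that $(W,F)$ is a mixed Hodge structure (MHS) on every $V$. Put $\check D=G(\mathbf C)D$. Its tangent space at $F$ is $\mathfrak g_{\mathbf C}/F^0$.

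We assume that $h_0$ is $\mathbf R$-polarizable, that is, $h_0(i)$ induces a Cartan involution of $(G/G_u)'_{\mathbf R}$. By Deligne's criterion ([De] Section 2), this gives:

**(P)** For $F\in D$, every $\operatorname{gr}^W_wV_{\mathbf R}$ has a $G'_{\mathbf R}$-invariant polarization.

**Lemma 1.1.2.** *Let $D^+$ be the set of $F\in\check D$ such that $(W,F)$ is an MHS on every $V$. Then $D$ is open in $\check D$ and closed in $D^+$. A form as in* (P) *polarizes the whole connected component of $F$ in $D$.*

*Proof.* For $F\in D^+$, the quotient $\mathfrak g/\mathfrak g_u$ is pure of weight $0$, and $\mathfrak g/\mathfrak g'$ has type $(0,0)$. Hence $\mathfrak g'_{\mathbf R}+\mathfrak g_{u,\mathbf C}+F^0=\mathfrak g_{\mathbf C}$. So every $G'(\mathbf R)G_u(\mathbf C)$-orbit in $D^+$ is open in $\check D$, and the assertions follow. ∎

### 1.2. The spaces $\Gamma\backslash D_\Sigma$ and $D^\sharp_\Sigma$

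**1.2.1.** A *cone* will mean $\sigma=\sum\mathbf R_{\ge0}N_j$ for finitely many commuting nilpotent $N_j\in\mathfrak g'$. Its linear spans are $\sigma_{\mathbf R}$ and $\sigma_{\mathbf C}$, and "interior" means relative interior. We call $N$ *transversal* to $F$ if $N\in F^{-1}\mathfrak g_{\mathbf C}$.

A pair $(\sigma,F)$ with $F\in\check D$ *generates a nilpotent orbit* if:

* every $N\in\sigma$ is transversal to $F$;
* every $N\in\sigma$ has a relative monodromy filtration $M(N,W)$ on every $V$;
* $\exp(i\sum y_jN_j)F\in D$ when all $y_j\gg0$.

A *weak fan* $\Sigma$ is a nonempty set of sharp cones, closed under taking faces, with the following property. Two members coincide if they share an interior point and generate nilpotent orbits with a common $F$.

The sets $D_\Sigma$ and $D^\sharp_\Sigma$ consist of the pairs $(\sigma,e^{\sigma_{\mathbf C}}F)$ and $(\sigma,e^{i\sigma_{\mathbf R}}F)$ respectively, where $\sigma\in\Sigma$ and $(\sigma,F)$ generates a nilpotent orbit. We write $D_\sigma$ when $\Sigma$ is the set of faces of $\sigma$.

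A group $\Gamma\subset G'(\mathbf Q)$ is *semi-arithmetic* if it preserves a lattice in a faithful representation. It is *neat* if the eigenvalues of each element generate a torsion-free group. It is *compatible* with $\Sigma$ if it preserves $\Sigma$. It is *strongly compatible* if moreover each $\sigma\in\Sigma$ is generated by logarithms of elements of $\Gamma$.

**1.2.2.** Let $S$ be a subset of an fs log analytic space $Z$. Its *strong topology* is the finest one for which all holomorphic maps from analytic spaces to $Z$ with image in $S$ are continuous as maps to $S$. We endow $S$ with the inverse images of $\mathcal O_Z$ and of the log structure. Spaces locally of this form make up the category $\mathcal B(\log)$.

A *log manifold* is locally an open set of such an $S$, where $Z$ is log smooth and $S$ is the set of points at which finitely many log $1$-forms pull back to zero on the log point.

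A morphism of ambient spaces which respects the subsets induces a morphism of the subsets. The strong topology of $S\times\mathbf C^d$ is the product topology, since a quotient map remains one after taking the product with a locally compact space.

**1.2.3.** If $\Gamma$ is strongly compatible with $\Sigma$, put
$$\Gamma(\sigma)^{\mathrm{gp}}=\Gamma\cap e^{\sigma_{\mathbf R}},\qquad L_\sigma=\log\Gamma(\sigma)^{\mathrm{gp}}.$$
If $\Gamma$ is only compatible, define the lattices $L_\sigma$ using an arithmetic group containing $\Gamma$.

Let $\mathrm{toric}_\sigma$ be the affine toric variety of $(\sigma,L_\sigma)$, and let $\mathbf e:\sigma_{\mathbf C}\to\sigma_{\mathbf C}/L_\sigma$ be the projection to its torus. Each point has the form $q=\mathbf e(z)0_\tau$, where $0_\tau$ is the distinguished point of the orbit of a face $\tau=\sigma(q)$. The points $\mathbf e(ib)0_\tau$ with $b$ real form $|\mathrm{toric}|_\sigma$.

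In $\mathrm{toric}_\sigma\times\check D$, consider the strong subspaces
$$\tilde E_\sigma=\{(q,F)\mid \sigma(q)\text{ is transversal to }F\},$$
$$E_\sigma=\{(\mathbf e(z)0_\tau,F)\mid(\tau,e^zF)\text{ generates a nilpotent orbit}\}.$$
Let $E^\sharp_\sigma\subset E_\sigma$ be the subspace over $|\mathrm{toric}|_\sigma$. There are maps
$$E_\sigma\to\Gamma\backslash D_\Sigma,\quad(\mathbf e(z)0_\tau,F)\mapsto(\tau,e^{\tau_{\mathbf C}}e^zF),$$
$$E^\sharp_\sigma\to D^\sharp_\Sigma,\quad(\mathbf e(ib)0_\tau,F)\mapsto(\tau,e^{i\tau_{\mathbf R}}e^{ib}F),$$
the first only in the strongly compatible case. The targets carry the final topologies. A function on $\Gamma\backslash D_\Sigma$ belongs to the structure sheaf, or to the log structure, if all its pullbacks to the $E_\sigma$ do.

The topology of $E_\sigma^\sharp$ does not depend on the lattice. Indeed, an inclusion of lattices gives a finite map of toric varieties. This gives a closed map of the spaces $E_\sigma$, which is bijective on the closed subspaces $E^\sharp_\sigma$.

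**1.2.4.** For $*=[:]$ or $\mathrm{val}$, Sections 4.3 and 4.4 of [KNU5] define a Hausdorff space $|\mathrm{toric}|_{\sigma,*}$ over $|\mathrm{toric}|_\sigma$ and a space $D^\sharp_{\Sigma,*}$ over $D^\sharp_\Sigma$. We need only the following features of these definitions.

* The translation action of $\sigma_{\mathbf R}$ lifts continuously. If $\tau$ is a face and $\sigma_{\mathbf R}=\tau_{\mathbf R}\oplus B$, the part over the open set $|\mathrm{toric}|_\tau\times B$ is $|\mathrm{toric}|_{\tau,*}\times B$.
* $D^\sharp_{\Sigma,*}$ has the final topology for the maps from the spaces $E^\sharp_{\sigma,*}=E^\sharp_\sigma\times_{|\mathrm{toric}|_\sigma}|\mathrm{toric}|_{\sigma,*}$.
* Its fibre over $(\tau,Z)$ is the quotient by $\tau_{\mathbf R}$ of the part of $E^\sharp_{\tau,*}$ over $\{0_\tau\}\times Z$. Here $b$ acts by $(q,F)\mapsto(\mathbf e(ib)q,e^{-ib}F)$.

### 1.3. The main theorem

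**Theorem 1.3.1** ([KNU5] Theorem 4.6.1). *Let $\Sigma$ be a weak fan and $\Gamma\subset G'(\mathbf Q)$ a semi-arithmetic group compatible with $\Sigma$. Let $X$ be $D^\sharp_\Sigma$, $D^\sharp_{\Sigma,[:]}$ or $D^\sharp_{\Sigma,\mathrm{val}}$. In* (3)–(5), *assume strong compatibility.*

(1) *$\Gamma$ acts properly on $X$, and $\Gamma\backslash X$ is Hausdorff.*

(2) *If $\Gamma$ is torsion-free, it acts freely, and $X\to\Gamma\backslash X$ is a local homeomorphism.*

(3) *$\Gamma\backslash D_\Sigma$ is Hausdorff.*

(4) *If $\Gamma$ is neat, $\Gamma\backslash D_\Sigma$ is a log manifold, and each map $\Gamma(\sigma)^{\mathrm{gp}}\backslash D_\sigma\to\Gamma\backslash D_\Sigma$ is locally an isomorphism.*

(5) *If $\Gamma$ is neat, $(\Gamma\backslash D_\Sigma)^{\log}$ and $\Gamma\backslash D^\sharp_\Sigma$ are homeomorphic over $\Gamma\backslash D_\Sigma$.*

The proof is completed in Section 3.4.

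## 2. Degenerating sequences

### 2.1. Limit pairs

**2.1.1.** Call $\sigma$ *admissible* if $M(N,W)$ exists for all $N\in\sigma$ and is constant on the interior of each face. Write $M(\sigma)$ for its value on the interior of $\sigma$. This is a rational $\otimes$-filtration. Subcones of admissible cones are admissible. By uniqueness, $M(\sigma)$ is preserved by every element of $G(\mathbf C)$ which acts on $\sigma_{\mathbf C}$ by a scalar.

We quote two facts. They apply to each representation by (P) and Lemma 1.1.2.

**(A)** If $(\sigma,F)$ generates a nilpotent orbit, then $\sigma$ is admissible ([CK] Theorem 3.3; [Ka] 4.4.1, 5.2.5).

**(B)** Let $N\in\mathfrak g'_{\mathbf R}$ be nilpotent and transversal to $F$. If $M(N,W)$ exists and $e^{isN}F\in D$ for $s\gg0$, then $(M(N,W),F)$ is an MHS ([Sc] Theorem 6.16; [SZ] Appendix; [Ka] 5.2.1).

**2.1.2.** Call $(\sigma,F)$ a *limit pair* if $\sigma$ is admissible and transversal to $F$, and if $e^{isN}F\in D$ for $s\gg0$ for some interior point $N$. By (A), a pair generating a nilpotent orbit is a limit pair.

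In the rest of Section 2.1, let $(\sigma,F)$ be a limit pair and put $M=M(\sigma)$. The Deligne bigrading of the MHS $(M,F)$ is functorial and compatible with $\otimes$. It therefore comes from a homomorphism $\mathbf G_m^2\to G_{\mathbf C}$. We have $\sigma\subset\mathfrak g^{-1,-1}$.

Fix norms on all vector spaces, and put
$$\mathfrak q=\bigoplus_{p<0}\mathfrak g^{p,q},\qquad \epsilon(N,F')=\operatorname{dist}(N,F'^{-1}\mathfrak g_{\mathbf C}).$$
Note that $\epsilon(\operatorname{Ad}(g)N,gF')\le\|\operatorname{Ad}g\|\,\epsilon(N,F')$.

**Lemma 2.1.3.**

(1) *The map $X\mapsto e^XF$ is an open immersion $\mathfrak q\to\check D$.*

(2) *For $N\in\sigma$ and $X$ in a bounded subset of $\mathfrak q$, each of $\epsilon(N,e^XF)$ and $|[N,X]|$ is at most a constant times the other.*

(3) *The centralizer of $\sigma$ in $\mathfrak g_{\mathbf C}$ lies in $M_0\mathfrak g_{\mathbf C}$.*

(4) *For a subcone $\tau$, the steps of $M(\tau)$ are sub-MHS of $(M,F)$.*

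*Proof.* (1) The nilpotent algebra $\mathfrak q$ is a complement of $F^0\mathfrak g_{\mathbf C}$, and $\exp\mathfrak q$ meets the stabilizer of $F$ trivially.

(2) The element $e^{-\operatorname{ad}X}N-N$ lies in $\bigoplus_{p\le-2}\mathfrak g^{p,q}$, a complement of $F^{-1}$. It is the image of $[N,X]$ under the unipotent operator $(1-e^{-\operatorname{ad}X})/\operatorname{ad}X$.

(3) An interior $N$ is injective on $\operatorname{gr}^M_l\operatorname{gr}^W_w$ for $l>w$. Since $\mathfrak g=W_0\mathfrak g$, it is injective on $\operatorname{gr}^M_l\mathfrak g$ for $l>0$.

(4) The torus $\mathbf G_m^2$ acts on $\tau_{\mathbf C}$ by scalars. So these real subspaces are bigraded. ∎

**2.1.4.** A *grading for $\sigma$* is an element $Y\in\mathfrak g$ satisfying, on all representations,
$$Y\equiv Y^W\bmod\mathfrak g',\qquad (Y-l)M_l\subset M_{l-1},\qquad[Y,N]=-2N\quad(N\in\sigma).$$
These are affine linear conditions over $\mathbf Q$. The Deligne grading by $p+q$ is a complex solution; the first condition holds because $M=W$ on representations of $G/G'$. Hence a rational solution exists. For $s>0$, we have $s^Y\in G(\mathbf R)$.

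**Lemma 2.1.5.** *Let $Y$ be a grading for $\sigma$.*

(1) *The limit $\hat F=\lim_{s\to\infty}s^YF$ exists. It equals $gF$ for some $g\in G(\mathbf C)$ which centralizes $\sigma$ and acts trivially on $\operatorname{gr}^M$. It is the direct sum of pure Hodge structures of weight $l$ on the eigenspaces $\ker(Y-l)$.*

(2) *We have $e^{iN}\hat F\in D$ for every interior point $N$ of $\sigma$.*

*Proof.* (1) Let $g$ be the composite $V_{\mathbf C}\simeq\operatorname{gr}^MV_{\mathbf C}\simeq V_{\mathbf C}$ of the Deligne splitting and the splitting by $Y$. It is a $\otimes$-automorphism. It commutes with $\sigma$, which has degree $-2$ for both splittings. The filtration $gF$ is graded by $Y$, and $s^Yg^{-1}s^{-Y}\to1$.

(2) Apply the Lefschetz decomposition for $N$ to $\operatorname{gr}^W_wV_{\mathbf R}$ with the filtration $\hat F$. It gives a direct sum of terms $P_l\otimes\operatorname{Sym}^lH$. Here $P_l$ is pure of weight $w-l$, and $H=\mathbf R(0)\oplus\mathbf R(-1)$, with $N$ mapping $\mathbf R(-1)$ onto $\mathbf R(0)$. On $H$, the filtration $e^{iN}\hat F$ is pure of weight $1$. Hence $e^{iN}\hat F\in D^+$.

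For the particular $N$ in 2.1.2, this point is the limit of the points $s^Ye^{is^2N}F\in D$. The interior of $\sigma$ is connected, so Lemma 1.1.2 finishes the proof. ∎

### 2.2. Rescaling

**2.2.1.** We write $O(a^{-\infty})$ for a quantity which is $O(a^{-e})$ for every $e$.

Let $(\sigma,F)$ be a limit pair, and let $N_1,\dots,N_n$ ($n\ge0$) be rational generators of $\sigma$. A *degenerating sequence* is a sequence $x_k=e^{iy_k}F_k$ in $\check D$, with $y_k=\sum_jy_{j,k}N_j$, such that
$$F_k\to F,\qquad y_{j,k}\to\infty,\qquad\epsilon(N_j,F_k)=O(y_{j,k}^{-\infty})\quad\text{for all }j.$$
We often omit the index $k$.

**2.2.2.** After passing to a subsequence, we can partition the indices into nonempty sets $J_1,\dots,J_m$ and choose sequences $a_1,\dots,a_m$, $a_{m+1}=1$, such that
$$a_\nu/a_{\nu+1}\to\infty,\qquad y_j/a_\nu\to c_j\in\mathbf R_{>0}\quad(j\in J_\nu).$$
Let $\sigma_\nu$ be generated by the $N_j$ with $j\in J_1\cup\dots\cup J_\nu$. Put $M^\nu=M(\sigma_\nu)$ and $T_\nu=\sum_{j\in J_\nu}c_jN_j$.

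Starting from $r_{m+1}=F$, we construct limit pairs $(\sigma_\nu,r_{\nu+1})$ and commuting gradings $Y_\nu$ for $\sigma_\nu$, by downward induction.

Suppose $(\sigma_\nu,r_{\nu+1})$ and $Y_{\nu+1},\dots,Y_m$ are given. The torus generated by these gradings acts on $\sigma_\nu$ by scalars, so it preserves the affine space of gradings for $\sigma_\nu$. The weight zero component of any point of this space is again in it. Take such a component as $Y_\nu$.

Lemma 2.1.5 now gives $\hat F_\nu=\lim s^{Y_\nu}r_{\nu+1}$. Put
$$r_\nu=e^{iT_\nu}\hat F_\nu=g_\nu r_{\nu+1},$$
where $g_\nu$ centralizes $\sigma_\nu$ and acts trivially on $\operatorname{gr}^{M^\nu}$. If $N$ is interior to $\sigma_{\nu-1}$, then $N+T_\nu$ is interior to $\sigma_\nu$. Hence $(\sigma_{\nu-1},r_\nu)$ is a limit pair by Lemma 2.1.5 (2). In the end we obtain $r:=r_1\in D$.

The $Y_\nu$ define a rational grading $V=\bigoplus_{l\in\mathbf Z^m}V_l$. Elements of $\sigma_1$ have degree $(-2,\dots,-2)$. Put
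$$t_\nu=(a_\nu/a_{\nu+1})^{Y_\nu/2},\qquad t=t_1\cdots t_m\in G(\mathbf R).$$
On each $V$, the norms of $t^{\pm1}$ are bounded by a power of $a_1$.

**Proposition 2.2.3.** *We have $tx\to r$. For $N\in\sigma_1$, we have $\epsilon(N,tx)=O(a_1^{-\infty})$.*

*Proof.* Put $h_{m+1}=1$ and
$$h_\nu=t_\nu\cdots t_m\exp\Big(i\sum_{j\in J_\nu\cup\dots\cup J_m}y_jN_j\Big)=\exp\Big(i\sum_{j\in J_\nu}\frac{y_j}{a_\nu}N_j\Big)t_\nu h_{\nu+1}.$$
The operator $\operatorname{Ad}h_\nu$ has norm bounded by a power of $a_\nu$, and it multiplies $\sigma_\nu$ by $a_\nu^{-1}$. Since $tx=h_1F_k$, this gives the second assertion.

We prove $h_\nu F_k\to r_\nu$ by downward induction. Suppose $h_{\nu+1}F_k\to r_{\nu+1}$. By the preceding bound,
$$\epsilon(N,h_{\nu+1}F_k)=O(a_\nu^{-\infty})\qquad(N\in\sigma_\nu).$$
Apply Lemma 2.1.3 to $(\sigma_\nu,r_{\nu+1})$. We get $h_{\nu+1}F_k=e^Xr_{\nu+1}$, with $X\to0$ and $[N,X]=O(a_\nu^{-\infty})$ for $N\in\sigma_\nu$.

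By linear algebra, $X=X'+O(a_\nu^{-\infty})$, where $X'\to0$ centralizes $\sigma_\nu$. Thus $X'$ lies in $M^\nu_0\mathfrak g_{\mathbf C}$, on which $\operatorname{Ad}t_\nu$ is bounded. Therefore $\operatorname{Ad}(t_\nu)X\to0$, and $t_\nu h_{\nu+1}F_k\to\hat F_\nu$. This gives $h_\nu F_k\to r_\nu$. ∎

**Corollary 2.2.4.** *A degenerating sequence eventually lies in $D$. Every limit pair generates a nilpotent orbit.*

*Proof.* Since $D$ is open and $G(\mathbf R)$-stable, no subsequence can avoid $D$. For the second assertion, take $F_k=F$. ∎

The second assertion corresponds to the Appendix of [KNU5].

**Lemma 2.2.5.** *Let $u$ be a nonzero real vector in the step $r^pV_{\mathbf C}$ of the filtration $r$. Let $l$ be the lexicographically largest degree with $u_l\ne0$. Then $l_\nu\ge2p$ for every $\nu$.*

*Proof.* Fix $\nu$ and put
$$A=M^1_{l_1-1}+(M^1_{l_1}\cap M^2_{l_2-1})+\dots+(M^1_{l_1}\cap\dots\cap M^\nu_{l_\nu}).$$
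Define $A'$ by replacing $l_\nu$ with $l_\nu-1$ in the last term. Thus $A$ (resp. $A'$) is the sum of the $V_{l'}$ with $(l'_1,\dots,l'_\nu)\le(l_1,\dots,l_\nu)$ (resp. $<$) lexicographically. In particular, $u\in A\smallsetminus A'$.

By Lemma 2.1.3 (4), $A$ and $A'$ are sub-MHS of $(M^\nu,r_{\nu+1})$. The quotient $A/A'$ is pure of weight $l_\nu$.

For $\mu\le\nu$, the element $g_\mu$ preserves $M^1,\dots,M^\mu$ and is trivial on $\operatorname{gr}^{M^\mu}$. Hence $(g_\mu^{-1}-1)A\subset A'$. So $u$ has the same image in $A/A'$ as $g_\nu^{-1}\cdots g_1^{-1}u$, which lies in $r_{\nu+1}^p$. A pure Hodge structure with a nonzero real vector in its $p$-th step has weight at least $2p$. ∎

### 2.3. Finiteness of integral Hodge classes

**Theorem 2.3.1.** *Let $x_k=e^{iy_k}F_k$ be a degenerating sequence, and let $V_{\mathbf Z}$ be a lattice in $V\in\operatorname{Rep}(G)$. Suppose that the vectors*
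$$v_k\in V_{\mathbf Z}\cap W_0V\cap x_k^0V_{\mathbf C}$$
*lie in one $G'(\mathbf R)$-orbit. Then, along a subsequence, $v_k$ is a constant $v$ and $y_kv$ is bounded.*

*Proof.* Choose $c>0$ such that $\exp(i\sum b_jN_j)F\in D$ when all $b_j\ge c$. For each large $k$, choose $(y^*_j)$ minimizing $\sum y_j^*$ on the nonempty compact set defined by
$$c\le y_j^*\le y_{j,k},\qquad\sum_j(y_{j,k}-y_j^*)N_jv_k=0.\tag{1}$$
Put $y^*=\sum y_j^*N_j$ and $x^*=e^{iy^*}F_k$. Then $v_k\in(x^*)^0V_{\mathbf C}$ and $y^*v_k=y_kv_k$.

We may assume that $y_j^*\to\infty$ for $j$ in a set $J$, and that the other $y_j^*$ converge. Absorb the latter into $F_k$. Then $x^*$ is a degenerating sequence for $(N_j)_{j\in J}$. We apply Section 2.2 to it, and pass to subsequences freely.

**Claim 1.** *The sequence $tv_k$ is bounded.*

Let $Q$ be a $G'_{\mathbf R}$-invariant form on $\operatorname{gr}^W_0V_{\mathbf R}$ which polarizes $r$. On this space $Y_\nu$ acts as $Y_\nu-Y^W\in\mathfrak g'$, so $t$ preserves $Q$. Hence $Q(tv_k,tv_k)$ is constant.

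If $|tv_k|\to\infty$, a limit of $tv_k/|tv_k|$ is a real unit vector $u\in W_0\cap r^0$ with $Q(u,u)=0$. By positivity, $u\in W_{-1}$. But $W_{-1}\cap r^0$ contains no nonzero real vector. This proves Claim 1.

If $J$ is empty, then $t=1$ and $y^*$ is bounded, and the theorem follows. We assume that $J$ is not empty and contradict the minimality.

Let $tv_k\to u$. This is a real vector in $r^0$. Write $l\ge0$ if all $l_\nu\ge0$. Since the grading is rational, the components $(v_k)_l$ lie in a fixed lattice. For $l\ge0$ with $l\ne0$, the scalar by which $t$ acts on $V_l$ tends to $\infty$. Hence, for large $k$,
$$(v_k)_l=0\quad(l\ge0,\ l\ne0),\qquad(v_k)_0=u_0.\tag{2}$$

**Claim 2.** *We have $T_1u_0=0$.*

By (2) and Lemma 2.2.5, either $u=0$ or the leading degree of $u$ is $0$. So $u\in M^1_0$.

Let $u^{(d)}$ denote the components of $u$ for $Y_1$. We have $e^{-iT_1}u\in\hat F_1^0$, and $\hat F_1$ is graded by $Y_1$. In weight $0$, this shows that $u^{(0)}$ has type $(0,0)$. Thus $T_1u^{(0)}$ is real of type $(-1,-1)$.

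In weight $-2$, it shows that the $(-1,-1)$-component of $u^{(-2)}-iT_1u^{(0)}$ vanishes. Taking its imaginary part gives $T_1u^{(0)}=0$. Since $T_1$ is homogeneous, Claim 2 follows.

The vector $u_0$ is rational. So the equation $\sum_{j\in J_1}b_jN_ju_0=0$, which has a positive real solution, has a solution in positive integers. Put $T=\sum_{j\in J_1}b_jN_j$ for such a solution.

**Claim 3.** *We have $Tv_k=0$ for large $k$.*

Otherwise, along a subsequence, $Tv_k$ is a nonzero vector of a fixed lattice. Then $|Ttv_k|=a_1|tTv_k|$ is bounded below by a negative power of $a_1$. By Proposition 2.2.3 and Claim 1, the distance from $Ttv_k$ to the step of index $-1$ of the filtration $tx^*$ is $O(a_1^{-\infty})$.

So a limit of $Ttv_k/|Ttv_k|$ is a real unit vector in $r^{-1}V_{\mathbf C}$. By (2) and $Tu_0=0$, its components of degree $l\ge(-2,\dots,-2)$ all vanish. This contradicts Lemma 2.2.5 and proves Claim 3.

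For large $k$, we can therefore replace $y_j^*$ by $y_j^*-b_j$ for $j\in J_1$ without violating (1). This contradicts the minimality. ∎

## 3. Properties of the spaces of nilpotent orbits

### 3.1. Slices

In Sections 3.1 and 3.2, let $\sigma\in\Sigma$, and let $(\sigma,F)$ generate a nilpotent orbit.

**3.1.1.** Choose a complement $\mathfrak s$ of $\sigma_{\mathbf C}$ in $\mathfrak q$ which contains $\bigoplus_{p\le-2}\mathfrak g^{p,q}$. It contains $[\mathfrak q,\mathfrak q]$, so $\exp\mathfrak q=\exp\sigma_{\mathbf C}\ltimes\exp\mathfrak s$. By Lemma 2.1.3, the map
$$\sigma_{\mathbf C}\times\mathfrak s\to\check D,\qquad(z,X)\mapsto e^ze^XF\tag{3}$$
is an open immersion of varieties. By the same lemma, $N\in\sigma$ is transversal to $e^ze^XF$ if and only if $[N,X]=0$.

The *slice* is the strong subspace
$$S=\{(q,X)\in\mathrm{toric}_\sigma\times\mathfrak s\mid[\sigma(q),X]=0\},$$
with origin $o=(0_\sigma,0)$.

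It is a log manifold (compare [KU] 3.5.10). Indeed, let $(e_i)$ be a basis of $L_\sigma$, and let $(\chi_i)$ be the dual characters. At the log point $(q,X)$, the vector-valued form $\sum_i[e_i,X]\,d\log\chi_i$ becomes the linear map $N\mapsto[N,X]$ on $\sigma(q)_{\mathbf C}$.

Let $(\mathbf e(z)0_\tau,X)\in S$. The map $q\mapsto(\mathbf e(z)q,X)$ sends $\mathrm{toric}_\tau$ holomorphically into $S$. Hence
$$(\mathbf e(z+ib),X)\to(\mathbf e(z)0_\tau,X)\quad\text{in }S\tag{4}$$
when $b$ is a combination of generators of $\tau$ whose coefficients all tend to $\infty$.

**3.1.2.** Choose nonzero generators $N_j\in L_\sigma$ of $\sigma$. Choose also finitely many nonzero generators $\mu$ of the monoid $\operatorname{Hom}(\sigma\cap L_\sigma,\mathbf N)$, with characters $\chi_\mu$. Put
$$d_j(q)=\max\{|\chi_\mu(q)|\mid\mu(N_j)>0\}.$$
Then $d_j(q)=0$ exactly when $N_j\in\sigma(q)$. For $k\ge1$, define $U_k\subset S$ by
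$$|X|<1/k,\qquad d_j(q)<e^{-k},\qquad|[N_j,X]|\cdot|\log d_j(q)|^k<1\quad\text{for all }j.$$
The last product means $0$ when $d_j(q)=0$. The sets $U_k$ decrease, and they are stable under $\mathbf e(\sigma_{\mathbf R})$.

**Lemma 3.1.3.**

(1) *$U_k$ is an open neighborhood of $o$.*

(2) *Suppose $(\mathbf e(iy_k),X_k)\in U_k$ with $y_k$ real, and $a_k\to a$ in $\sigma_{\mathbf R}$. Then $e^{iy_k}(e^{a_k}e^{X_k}F)$ is a degenerating sequence.*

(3) *For large $k$, the map $\iota(q,X)=(q,e^XF)$ sends $U_k$ into $E_\sigma$.*

*Proof.* (1) On an analytic space mapping into $S$, the function $[N_j,X]$ vanishes wherever $d_j$ does. By the analytic Nullstellensatz, locally $|[N_j,X]|^e\le Cd_j$ for some $e$ and $C$. So the functions defining $U_k$ are continuous for the strong topology.

(2) We have $\mu(y_k)>k/2\pi$ for all $\mu$. Hence $y_k-ck\sum N_j\in\sigma$ for a constant $c>0$, and we can write $y_k=\sum y_{j,k}N_j$ with $y_{j,k}\ge ck$. Then $d_j\le e^{-2\pi y_{j,k}}$, and so $|[N_j,X_k]|\le(2\pi y_{j,k})^{-k}$. Now apply Lemma 2.1.3 (2).

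(3) By (2) and Corollary 2.2.4, the assertion holds for large $k$ at the points with $\sigma(q)=0$. It follows at the other points from (4) and the openness of $U_k$. ∎

### 3.2. Charts

**3.2.1.** Let $U=U_k$ with $k$ large, and let $U^\sharp$ be its part over $|\mathrm{toric}|_\sigma$. Define
$$\kappa^\sharp:U^\sharp\times\sigma_{\mathbf R}\to E^\sharp_\sigma\to D^\sharp_\Sigma,\qquad((q,X),a)\mapsto\operatorname{class}(q,e^ae^XF).$$
In the strongly compatible case, let $\kappa:U\to\Gamma\backslash D_\Sigma$ be the morphism induced by $\iota$.

**Proposition 3.2.2.**

(1) *The map $\kappa$ is open. If it is injective, it is an open immersion of ringed spaces with log structures.*

(2) *The map $\kappa^\sharp$ is an open embedding, and $D$ is dense in $D^\sharp_\Sigma$.*

(3) *The part of $D^\sharp_{\Sigma,*}$ over the image of $\kappa^\sharp$ is Hausdorff.*

(4) *$E_\sigma$ is open in $\tilde E_\sigma$.*

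*Proof.* We use the following morphisms of the spaces $\tilde E$.

(a) The translations $(q,F')\mapsto(\mathbf e(c)q,e^{-c}F')$.

(b) The inclusion $\tilde E_\tau\to\tilde E_\sigma$ for a face $\tau$, and its local retraction $(\mathbf e(c)q,F')\mapsto(q,e^cF')$. Here $q\in\mathrm{toric}_\tau$, and $c$ is small in the complex span of a complement of $L_\tau$ in $L_\sigma$.

(c) The action of $\Gamma$.

For each of them, a point lies in $E$ if and only if its image does, and then both have the same class in $\Gamma\backslash D_\Sigma$.

Suppose that $\alpha\in E_\sigma$ and $\alpha'\in E_{\sigma'}$ have the same class. By (a) and (b), each can be moved to a point of the form $(0_\tau,F')\in E_\tau$. By (c) and (a), these two points can be matched. This gives a morphism of germs $(E_{\sigma'},\alpha')\to(E_\sigma,\alpha)$ over $\Gamma\backslash D_\Sigma$.

On the open part of $\tilde E_\sigma$ over the image of (3), we also have the morphism to $S$ given by
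$$\pi(q,e^ze^XF)=(\mathbf e(z)q,X).$$
It satisfies $\pi\iota=\mathrm{id}$, and $\iota\pi$ acts on each point as a translation.

(1) If $\alpha'\in E_{\sigma'}$ has class $\kappa(u)$, we obtain a morphism of germs $(E_{\sigma'},\alpha')\to(U,u)$ over $\Gamma\backslash D_\Sigma$. Both assertions follow from this and the definitions in 1.2.3.

(2) The map $\kappa^\sharp$ is continuous by 1.2.2, and injective because (3) is injective. To prove that it is open, repeat the argument without (c), taking $c$ purely imaginary and replacing $\pi$ by
$$(q,e^{a+ib}e^XF)\mapsto((\mathbf e(ib)q,X),a).$$
Density follows from the convergence (4).

(3) By 1.2.4, the continuous maps just used lift to the $*$-spaces. So the lift of $\kappa^\sharp$ to the Hausdorff space
$$(U^\sharp\times\sigma_{\mathbf R})\times_{|\mathrm{toric}|_\sigma}|\mathrm{toric}|_{\sigma,*}$$
is continuous and open. It is bijective on fibres, because $\tau_{\mathbf R}$ acts freely on $Z$ for each $(\tau,Z)\in D^\sharp_\Sigma$, by Lemma 2.1.3 (1).

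(4) The maps (a), (b) and $\pi$ carry any point of $E_\sigma$ to the origin of a slice. Pull back the neighborhood given by Lemma 3.1.3 (3). ∎

### 3.3. Intersections of translates of charts

**3.3.1.** Take charts for two pairs $(\sigma,F)$ and $(\sigma',F')$, marking the second by primes. Let $K\subset\sigma_{\mathbf R}$ and $K'\subset\sigma'_{\mathbf R}$ be compact sets, with open $1/k$-neighborhoods $K_k$ and $K'_k$. Put
$$\Omega_k=\kappa^\sharp(U_k^\sharp\times K_k),\qquad\Omega'_k=\kappa'^\sharp(U_k'^\sharp\times K'_k),$$
$$\Gamma_k=\{\gamma\in\Gamma\mid\gamma\Omega_k\cap\Omega'_k\ne\emptyset\}.$$

**Proposition 3.3.2.** *For large $k$, the set $\Gamma_k$ is finite, and each of its elements sends a point of $\kappa^\sharp(\{o\}\times K)$ to a point of $\kappa'^\sharp(\{o'\}\times K')$.*

*Proof.* The sets $\Gamma_k$ decrease. So it suffices to show that every sequence $\gamma_k\in\Gamma_k$ has a constant subsequence whose value has the stated property.

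The open set $\gamma_k\Omega_k\cap\Omega'_k$ meets $D$. By Lemma 3.1.3 (2), after passing to a subsequence, we have
$$\gamma_ke^{iy_k}F_k=e^{iy'_k}F'_k\tag{5}$$
for two degenerating sequences. Here $F_k\to e^aF$ and $F'_k\to e^{a'}F'$, with $a\in K$ and $a'\in K'$.

Together they form a degenerating sequence for the group $G\times G$ and the cone $\sigma\times\sigma'$. Let $V$ be a faithful representation of $G$ with a $\Gamma$-stable lattice. Let $G\times G$ act on $\operatorname{End}V$ by $(g,g')f=g'fg^{-1}$.

The element $\gamma_k$ is integral and lies in $W_0\operatorname{End}V$. By (5), it lies in the $0$-th step of the Hodge filtration. It also lies in the $(G'\times G')(\mathbf R)$-orbit of the identity. By Theorem 2.3.1, we may assume that $\gamma_k=\gamma$ is constant and that $y'_k-\operatorname{Ad}(\gamma)y_k$ is bounded.

Put $\tau=\operatorname{Ad}(\gamma)\sigma\in\Sigma$. Write this bounded difference as $b'_k-b_k$, with $b_k\in\tau_{\mathbf R}$ and $b'_k\in\sigma'_{\mathbf R}$ bounded. We may assume that they converge to $b$ and $b'$. For large $k$, the element
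$$c_k=\operatorname{Ad}(\gamma)y_k-b_k=y'_k-b'_k$$
is interior to both $\tau$ and $\sigma'$. Cancel $e^{ic_k}$ in (5) and pass to the limit. We get
$$e^{ib}\gamma e^aF=e^{ib'}e^{a'}F'.$$
This filtration generates a nilpotent orbit with both cones. Since $\Sigma$ is a weak fan, $\tau=\sigma'$. Hence $\gamma\kappa^\sharp(o,a)=\kappa'^\sharp(o',a')$. ∎

### 3.4. Proof of Theorem 1.3.1

**3.4.1.** We prove (1) and (2). Write two given points of $D^\sharp_\Sigma$ as $\kappa^\sharp(o,0)$ and $\kappa'^\sharp(o',0)$. Apply Proposition 3.3.2 with $K=K'=\{0\}$.

If the points differ, then $1\notin\Gamma_k$ for large $k$. So $D^\sharp_\Sigma$ is Hausdorff. The finiteness of $\Gamma_k$ is then the usual criterion for a discrete group to act properly.

By Proposition 3.2.2 (3), $D^\sharp_{\Sigma,*}$ is Hausdorff too. The criterion holds there with the inverse images of $\Omega_k$ and $\Omega_k'$.

A proper action of a discrete group has a Hausdorff quotient and finite stabilizers. If the stabilizers are trivial, the projection is a local homeomorphism. This proves (1) and (2).

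**3.4.2.** We prove (3). Choose $K\ni0$ with $K+L_\sigma=\sigma_{\mathbf R}$, and choose $K'$ likewise. For $l\in L_\sigma$, we have
$$e^l\kappa^\sharp(u,a)=\kappa^\sharp(u,a+l).$$
The point $\kappa^\sharp((q,X),a)$ lies over $\kappa(\mathbf e(a)q,X)$. Varying $a$ by $\sigma(q)_{\mathbf R}$ runs through a fibre of $D^\sharp_\Sigma\to D_\Sigma$. Hence the inverse image of $\kappa(U_k)$ in $D^\sharp_\Sigma$ is $\Gamma\Omega_k$.

If $\kappa(o)\ne\kappa'(o')$, then $\Gamma_k$ is empty for large $k$. So the open sets $\kappa(U_k)$ and $\kappa'(U'_k)$ are disjoint.

**3.4.3.** We prove (4). Take the two charts in 3.4.2 to be equal, with $K=K'$. Let $\Gamma_p$ be the stabilizer of $p=(\sigma,e^{\sigma_{\mathbf C}}F)$.

For large $k$, the set $\Gamma_k$ is a finite subset of $\Gamma_p$. Every element of $\Gamma_p$ sends $\kappa^\sharp(o,0)$ to some $\kappa^\sharp(o,a)$, so $\Gamma_p=e^{L_\sigma}\Gamma_k$. Thus $e^{L_\sigma}$ has finite index in $\Gamma_p$.

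For $\gamma\in\Gamma_p$, we therefore have $\gamma^d=e^l$ for some $d\ge1$ and $l\in L_\sigma$. By neatness, $\gamma$ is unipotent, so $\gamma=e^{l/d}$. Hence
$$\Gamma_p=e^{L_\sigma}.\tag{6}$$

It follows that, for $U=U_k$, only elements of $e^{L_\sigma}$ can identify two points in the image of $\kappa^\sharp$. So
$$U^\sharp\times(\sigma_{\mathbf R}/L_\sigma)\to\Gamma\backslash D^\sharp_\Sigma\tag{7}$$
is an open embedding onto the inverse image of $\kappa(U)$. By the description of the fibres in 3.4.2, $\kappa$ is injective. Hence it is an open immersion, and $\Gamma\backslash D_\Sigma$ is a log manifold by 3.1.1.

For $\sigma_0\in\Sigma$, the group $\Gamma(\sigma_0)^{\mathrm{gp}}$ gives the faces of $\sigma_0$ the same lattices as $\Gamma$ does. So the same slices are charts of $\Gamma(\sigma_0)^{\mathrm{gp}}\backslash D_{\sigma_0}$. This proves the last assertion of (4).

**3.4.4.** We prove (5). We have $\mathrm{toric}_\sigma^{\log}=|\mathrm{toric}|_\sigma\times(\sigma_{\mathbf R}/L_\sigma)$, and the compact torus acts continuously on $U$. Hence $U^{\log}=U^\sharp\times(\sigma_{\mathbf R}/L_\sigma)$, and (7) is the required homeomorphism over $\kappa(U)$.

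These homeomorphisms are the identity on the dense subset $\Gamma\backslash D$, and their target is Hausdorff. So they glue. This completes the proof of Theorem 1.3.1. ∎

## 4. Moduli of $G$-log mixed Hodge structures

In this section, $\Gamma\subset G'(\mathbf Q)$ is neat, semi-arithmetic and strongly compatible with $\Sigma$.

### 4.1. The moduli functor

**4.1.1.** A $G$-LMH on $B\in\mathcal B(\log)$ is an exact $\otimes$-functor from $\operatorname{Rep}(G)$ to log mixed Hodge structures on $B$. A $\Gamma$-level structure is a section of the sheaf of $\otimes$-trivializations of its local system modulo $\Gamma$ ([KNU5] 4.11.1).

For $s\in B$, let $C(s)$ be the cone dual to $(M_B/\mathcal O_B^\times)_s$. Choose a representative of the level structure at a point over $s$. The logarithm of monodromy is then a map $\nu:C(s)\to\mathfrak g'_{\mathbf R}$. Specializing $\mathcal O^{\log}$ gives a filtration $F$, unique up to $\exp(\nu(C(s))_{\mathbf C})$.

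The object has *type $(h_0,\Sigma)$* if the following hold for all such choices.

(i) Some $\sigma\in\Sigma$ contains $\nu(C(s))$ and generates a nilpotent orbit with $F$.

(ii) We have $e^{iyN}F\in D$ for $N$ interior to $\nu(C(s))$ and $y\gg0$.

By Corollary 2.2.4, we may replace $\sigma$ by its face which has $N$ as an interior point. This cone is unique, since $\Sigma$ is a weak fan. It gives the *period point* $(\sigma,e^{\sigma_{\mathbf C}}F)$.

**Theorem 4.1.2** (cf. [KNU5] Theorem 4.12.2). *The space $\Gamma\backslash D_\Sigma$ represents the functor on $\mathcal B(\log)$ of isomorphism classes of $G$-LMH with $\Gamma$-level structure of type $(h_0,\Sigma)$.*

**Remark 4.1.3.** Two points in the formulation of [KNU5] need care.

(1) Condition (ii) is not displayed in 4.11.2 there; in [KNU3] it is supplied by the polarizations. It cannot be omitted. For $\mathrm{GSp}(4)$ and a point with trivial log structure, a period matrix with nondegenerate indefinite imaginary part can satisfy (i), but it does not lie in $D$.

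(2) Section 4.12 there also allows reductive $G$ and $\Gamma\subset G(\mathbf Q)$ with neat image modulo the center. We omit this variant because it fails as stated. For $G=\mathbf G_m$, trivial $h_0$ and $\Gamma=\{\pm1\}$, the space is a point, whereas $\mathbf C^\times$ carries two nonisomorphic objects.

### 4.2. Proof of Theorem 4.1.2

**4.2.1.** We use the standard local description of log Hodge filtrations ([KU] Section 2.3). Near $s$, choose a chart $B\to\mathrm{toric}_{C(s)}$, and let $\zeta$ be $(2\pi i)^{-1}$ times its logarithm. Then the Hodge filtration over $\mathcal O^{\log}$ is $e^{\nu(\zeta)}\mathcal F$, for a filtration $\mathcal F$ by subbundles of $V\mapsto\mathcal O_B\otimes V$. An exact $\otimes$-filtration of this kind with fibres in $\check D$ is the same as a morphism $B\to\check D$ ([SR] IV.2).

Conversely, the formula $e^zF$ at $(\mathbf e(z),F)$ defines an object of type $(h_0,\Sigma)$ on $E_\sigma$. It is an LMH by the theorems of Kashiwara cited in 2.1.1 (see [KNU3] 1.3.4).

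**4.2.2.** An automorphism of an object is given at each point by an element of $\Gamma$ fixing some $e^{iyN}F\in D$. It is therefore trivial, by Theorem 1.3.1 (2). So our functor is a sheaf.

The morphisms (a), (b), (c) and $\iota\pi$ in Proposition 3.2.2 preserve the objects defined by $e^zF$. Hence the objects on the charts glue to an object $H$ on $\Gamma\backslash D_\Sigma$. It remains to show that $f\mapsto f^*H$ is injective and locally surjective.

**4.2.3.** Suppose $f^*H\simeq f'^*H$. Comparing period points gives $f(s)=f'(s)$ for each $s$. In a chart centered at this point, write the two morphisms as $(\mathbf e(z),X)$ and $(\mathbf e(z'),X')$.

The isomorphism is given by some $\gamma\in\Gamma$ which fixes the period point and satisfies $\gamma e^ze^XF=e^{z'}e^{X'}F$ over $\mathcal O^{\log}$. By (6), $\gamma=e^l$ with $l\in L_\sigma$. Since (3) is an open immersion, $z'=z+l$ and $X'=X$. Thus $f=f'$.

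**4.2.4.** Take an object on $B$, and let $\sigma$ be the cone of its period point at $s$. Near $s$, the chart and $\nu$ give a morphism $q:B\to\mathrm{toric}_\sigma$. Put $f=(q,\mathcal F)$. Then $f(s)\in E_\sigma$. By 4.2.1, local surjectivity follows once $f^{-1}(E_\sigma)$ is shown to be open.

By the definition of the strong topology, we may assume that $B$ is analytic. By Proposition 3.2.2 (4), it suffices to show that $f^{-1}(\tilde E_\sigma)$ is a neighborhood of $f^{-1}(E_\sigma)$.

The complement of $f^{-1}(\tilde E_\sigma)$ is analytically constructible. So if this fails, there is a disc in $B$, with coordinate $b$, such that $f(0)\in E_\sigma$ and $f(b)\notin\tilde E_\sigma$ for $b\ne0$.

Put $b=e^{2\pi iw}$. On a smaller disc, the chart has the form $\mathbf e(wc+h(b))0_{C'}$, with $C'$ a face, $c$ integral and $h$ holomorphic. Translating $f$ by $-\nu(h)$, we may assume $h=0$. Put $R=\nu(c)$. Let $N$ be the image of an interior point of $C'$, and let $\tau$ be the face of $\sigma$ having $N$ in its interior. Then $q(b)=\mathbf e(wR)0_\tau$.

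For each $w$, some cone of $\Sigma$ has $N$ in its interior and generates a nilpotent orbit with $e^{wR}\mathcal F(b)$. Since $\Sigma$ is countable, one cone $\sigma'$ serves for uncountably many $w$. By the identity theorem, $\sigma'$ is transversal to $e^{wR}\mathcal F(e^{2\pi iw})$ for all $w$.

Replace $w$ by $w+n$ with $n\in\mathbf Z$. The condition is polynomial in $n$. So $\sigma'$ is transversal to $e^{uR}\mathcal F(b)$ for all $u\in\mathbf C$ and all $b\ne0$, and by continuity also for $b=0$.

The disc $b\mapsto(q(b),\mathcal F(0))$ lies in $\tilde E_\sigma$, and its center lies in $E_\sigma$. Hence $\tau$ generates a nilpotent orbit with $F''=e^{wR}\mathcal F(0)$ when $\operatorname{Im}w\gg0$.

It follows that $(\sigma',F'')$ is a limit pair. By Corollary 2.2.4 and the weak fan property, $\sigma'=\tau$. Thus $\tau$ is transversal to $\mathcal F(b)$, contrary to the choice of the disc. ∎

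## References

[BPS] P. Brosnan, G. Pearlstein, C. Schnell, *The locus of Hodge classes in an admissible variation of mixed Hodge structure*, C. R. Math. Acad. Sci. Paris 348 (2010).

[CDK] E. Cattani, P. Deligne, A. Kaplan, *On the locus of Hodge classes*, J. Amer. Math. Soc. 8 (1995).

[CK] E. Cattani, A. Kaplan, *Polarized mixed Hodge structures and the local monodromy of a variation of Hodge structure*, Invent. Math. 67 (1982).

[CKS] E. Cattani, A. Kaplan, W. Schmid, *Degeneration of Hodge structures*, Ann. of Math. 123 (1986).

[De] P. Deligne, *La conjecture de Weil pour les surfaces K3*, Invent. Math. 15 (1972).

[Dg] H. Deng, *Definability of Kato–Usui spaces and extended period maps*, arXiv:2612.47803.

[Ka] M. Kashiwara, *A study of variation of mixed Hodge structure*, Publ. RIMS 22 (1986).

[KNU] K. Kato, C. Nakayama, S. Usui, *SL(2)-orbit theorem for degeneration of mixed Hodge structure*, J. Algebraic Geom. 17 (2008).

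[KNU3] K. Kato, C. Nakayama, S. Usui, *Classifying spaces of degenerating mixed Hodge structures, III: Spaces of nilpotent orbits*, J. Algebraic Geom. 22 (2013).

[KNU5] K. Kato, C. Nakayama, S. Usui, *Classifying spaces of degenerating mixed Hodge structures, V: Extended period domains and algebraic groups*, arXiv:2107.03561.

[KP] M. Kerr, G. Pearlstein, *Boundary components of Mumford–Tate domains*, Duke Math. J. 165 (2016).

[KU] K. Kato, S. Usui, *Classifying spaces of degenerating polarized Hodge structures*, Ann. of Math. Studies 169, 2009.

[Sc] W. Schmid, *Variation of Hodge structure: the singularities of the period mapping*, Invent. Math. 22 (1973).

[Sn] C. Schnell, *Complex analytic Néron models for arbitrary families of intermediate Jacobians*, Invent. Math. 188 (2012).

[SR] N. Saavedra Rivano, *Catégories tannakiennes*, Lecture Notes in Math. 265, 1972.

[SS] C. Sabbah, C. Schnell, *Degenerating complex variations of Hodge structure in dimension one*, arXiv:2206.08166.

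[SZ] J. Steenbrink, S. Zucker, *Variation of mixed Hodge structure. I*, Invent. Math. 80 (1985).
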